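\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{convnot}{Convention and notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\shb}{\mathscr{B}}
\newcommand{\shd}{\mathscr{D}}
\newcommand{\she}{\mathscr{E}}
\newcommand{\shl}{\mathscr{L}}
\newcommand{\shm}{\mathscr{M}}
\newcommand{\shn}{\mathscr{N}}
\newcommand{\sho}{\mathscr{O}}
\newcommand{\shp}{\mathscr{P}}
\newcommand{\XS}{X\times S}
\newcommand{\DXS}{\shd_{X\times S/S}}
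\newcommand{\DXT}{\shd_{X\times T/T}}
\newcommand{\pOS}{p^{-1}\sho_S}
\newcommand{\pOT}{p^{-1}\sho_T}
\newcommand{\rD}{\mathsf{D}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\rhol}{\mathrm{rhol}}
\newcommand{\cc}{{\C\textup{-c}}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\Rhom}{R\mathscr{H}\!\mathit{om}}
\newcommand{\Dm}[1]{{}_{\scriptscriptstyle\mathrm{D}}#1}
\newcommand{\isom}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\pDR}{{}^\mathrm{p}DR}
\DeclareMathOperator{\pSol}{{}^\mathrm{p}Sol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\let\epsilon\varepsilon
\let\setminus\smallsetminus
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title[Riemann-Hilbert correspondence over a parameter space]{Relative regular Riemann-Hilbert correspondence over an arbitrary parameter space}
\author{Claude}
\date{Autonomous unpublished manuscript}
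\keywords{relative $\mathscr D$-module, regular holonomic $\mathscr D$-module, constructible sheaf, base change}
\subjclass[2020]{14F10, 32C38, 32S60, 35A27}

\begin{abstract}
We prove the relative regular Riemann-Hilbert correspondence when the parameters vary in a singular or non reduced complex space, a Banach manifold, a differentiable manifold or any topological space. Regularity can be tested fibre by fibre for complexes over a complex space and for strict families over a reduced parameter space. In general it cannot, and we identify the missing condition.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a complex manifold and let $p:\XS\to S$ be the projection to a space of parameters. A family of holonomic $\shd_X$-modules is a module over the ring $\DXS$ of relative differential operators whose characteristic variety stays in a fixed Lagrangian subset of $T^*X$. When $S$ is a complex curve, Fiorot, Monteiro Fernandes and Sabbah \cite[Th.\,1]{FMFS1}, completing \cite{MFCS1,MFCS2}, proved that the solution functor identifies holonomic complexes having regular fibres with $\C$-constructible complexes of $\pOS$-modules. They later reached any complex manifold $S$ \cite[Th.\,2]{FMFS2}. This is the most general result known to us, and its authors remark that an extension to complex spaces should be possible. Singular bases have been considered for connections \cite{De,HdS,Ku}, and a formal parameter for regular holonomic modules \cite{DGS}.

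Here $S$ need not be smooth, reduced, finite dimensional, or even analytic.

\begin{convnot}
We set $n=\dim X$. The letter $S$ denotes a \emph{parameter space} (Definition \ref{def:par}). Examples are all complex spaces and the following \emph{reduced} parameter spaces: topological spaces with continuous functions, real manifolds with $C^k$ functions ($k\leq\infty$ or $k=\omega$), and complex Banach manifolds. The letter $T$ denotes a complex space, possibly singular and non reduced. Lagrangian sets and stratifications are only required to exist locally on $\XS$.
\end{convnot}

Since $\DXS$ need not be coherent, we work with perfect complexes, and holonomicity is read on a filtered resolution. A holonomic complex is \emph{stably holonomic} if it remains holonomic after pullback and tensor product with a module of D-type (Section \ref{subsec:hol}). This always holds when there is no parameter. We denote by $\rD^\perf_\rhol(\DXS)$ the category of stably holonomic complexes with regular fibres, and by $\rD^\perf_\cc(\pOS)$ that of $\C$-constructible complexes with perfect coefficients (Section \ref{subsec:cons}). The main result is the following.

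\begin{theo}\label{th:main}
For any parameter space $S$, the de Rham functor
\[
\pDR:\rD^\perf_\rhol(\DXS)\longrightarrow\rD^\perf_\cc(\pOS)
\]
is an equivalence of categories, and $\pSol$ is an anti-equivalence between the same categories. Both commute with arbitrary base change.
\end{theo}

Over a complex space, perfectness can be dropped and the definitions of \cite{FMFS1} apply without change.

\begin{theo}\label{th:space}
For any complex space $T$, the functor
\[
\pDR:\rD^\rb_\rhol(\DXT)\longrightarrow\rD^\rb_\cc(\pOT)
\]
is an equivalence of categories.
\end{theo}

One would like to define regularity by the fibres alone over any $S$. This is possible in the two main cases, but not always. We call a complex \emph{strict} if its fibres are concentrated in degree zero.

\begin{theo}\label{th:fibres}
Let $\shm$ be a holonomic complex of $\DXS$-modules.
\begin{enumerate}
\item If $S$ is a complex space and the fibres of $\shm$ are regular, then $\shm$ belongs to $\rD^\perf_\rhol(\DXS)$.
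\item The same conclusion holds if $S$ is reduced, $\shm$ is strict, and its fibres over a dense subset of $S$ are regular.
\item For $X=\C$ and $S=\R$ with $C^k$ functions, $0\leq k\leq\infty$, there exists a holonomic complex with regular fibres which is not stably holonomic. Theorem \ref{th:main} is false if stability is omitted.
\end{enumerate}
\end{theo}

In particular, continuous or smooth families of regular holonomic modules correspond to continuous or smooth families of perverse sheaves.

\begin{coro}\label{co:flat}
If $S$ is reduced, $\pDR$ is an equivalence between the strict holonomic complexes with regular fibres and the objects of $\rD^\perf_\cc(\pOS)$ with perverse fibres. For any $S$, every object of $\rD^\perf_\rhol(\DXS)$ is locally the pullback of a regular holonomic complex parametrized by a finite dimensional complex space.
\end{coro}

The proof has two halves. A constructible family is locally given by finitely many matrices subject to polynomial equations, a principle familiar from moduli of perverse sheaves (cf.\ \cite{HPT}). It therefore comes from a complex space, which is in general singular. This is why Theorem \ref{th:space}, which we deduce from \cite{FMFS2}, is needed even for $S=\R$. Together with a base change theorem for $\pDR$, it gives the correspondence for the complexes which come from complex spaces (Section \ref{S2}). The base change theorem is in the spirit of \cite{Ho,SS}, and we prove it with Toeplitz operators as in \cite{BdM}.

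In Section \ref{S3} we show that every regular complex comes from a complex space. The induction on the support follows \cite{Ka3,FMFS1}, and checking a comparison morphism by Nakayama's lemma is an idea of \cite{MFCS2}. However, we can no longer pass to cohomology modules or flatten them. The substitute is a finiteness result over non Noetherian rings (Proposition \ref{prop:finite}). For strict families we also need a uniform bound on orders of poles, and we use vanishing cycles, as in Beilinson's gluing \cite{Be}, to preserve strictness during the induction.

\section{Relative holonomic and constructible complexes}\label{S1}

\subsection{Parameter spaces}
The following is a variant of Douady's functored spaces \cite{Do}.

\begin{definition}\label{def:par}
A \emph{parameter space} is a topological space $S$ equipped with a sheaf $\sho_S(E)$ for each complex Banach space $E$, with the following structure.
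\begin{enumerate}
\item A section $u$ of $\sho_S(E)$ has values $u(s)\in E$, which depend only on the germ of $u$ at $s$ and are continuous in $s$.
\item If $u$ takes values in an open set $\Omega\subset E$ and $\phi:\Omega\to E'$ is holomorphic, a section $\phi\circ u$ of $\sho_S(E')$ with values $\phi(u(s))$ is given. This is functorial in $\phi$ and compatible with shrinking $\Omega$ or the domain of $u$.
\item The functor $E\mapsto\sho_S(E)$ commutes with finite products and sends injective bounded linear maps to monomorphisms.
\end{enumerate}
It is \emph{reduced} if sections are determined by their values. A morphism $\varphi:S'\to S$ is a continuous map with morphisms $\varphi^{-1}\sho_S(E)\to\sho_{S'}(E)$ compatible with this structure.
\end{definition}

A germ with values in a Banach algebra is invertible as soon as its value is. Hence $\sho_S:=\sho_S(\C)$ is a sheaf of local rings with residue field $\C$.

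\begin{example}\label{ex:par}
In the reduced examples of the introduction, $\sho_S(E)$ consists of the $E$-valued maps of the given class. If $T\subset\C^m$ is locally defined by the ideal $I=(g_1,\dots,g_r)$, we set $\sho_T(E)=\sho_{\C^m}(E)/I\sho_{\C^m}(E)$. Property (3) holds because Grauert's division theorem gives each germ a unique representative involving only the monomials outside the initial ideal of $I$. A morphism $S\to T$ amounts to a section $a$ of $\sho_S(\C^m)$ such that $g_j\circ a=0$ for all $j$.

For $s\in S$, the stalks $\sho_S(E)_s$ define a \emph{one-point} parameter space $S_s$, in general non reduced. A morphism $S_s\to T$ extends to a neighbourhood of $s$.
\end{example}

Let $H^\infty(U)$ be the Banach algebra of bounded holomorphic functions on an open set $U\subset X$. We define $\sho_{\XS}$ as the sheaf associated with $U\times V\mapsto\Gamma(V,\sho_S(H^\infty(U)))$. This is the usual sheaf in the above examples. Its stalks are local rings, and its restriction to $X\times\{s\}$ is $\sho_{X\times S_s}$. Equations of a submanifold $Z\subset X$ form a regular sequence with quotient $\sho_{Z\times S}$, since $H^\infty$ of a polydisc splits accordingly. When $S$ has one point, we identify $\XS$ with $X$ as a topological space.

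\begin{lemma}\label{lem:dolb}
Assume that $S$ has one point.
\begin{enumerate}
\item If $K\subset X$ is compact, then $\Gamma(K,\sho_{\XS})=\varinjlim_{U\supset K}\sho_S(H^\infty(U))$.
\item If $\pi:X'\to X$ is a proper modification between manifolds, then $\sho_{\XS}\isom R\pi_*\sho_{X'\times S}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\sho_S(\cdot)$ preserves the kernel of a bounded operator between Hilbert spaces, since the operator is injective on the orthogonal complement of its kernel. We claim that if a sequence $C_1\to C_2\to\cdots$ of complexes of Hilbert spaces has an acyclic inductive limit, then so has the sequence $\sho_S(C_m)$. Indeed, the space $Z$ of cycles in $C_m^i$ is the union over $m'$ of the projections of the Hilbert spaces $\{(z,c)\in Z\times C_{m'}^{i-1}\mid z\mapsto dc\}$. By the Baire and open mapping theorems, one of these projections is onto. It has a bounded linear section, and the claim follows.

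Let $W^q(U)$ be the Hilbert space of $L^2$ forms of type $(0,q)$ whose $\bar\partial$ is $L^2$. By partitions of unity, the sheaf associated with $U\mapsto\sho_S(W^q(U))$ is soft, and its sections over $K$ are $\varinjlim_{U\supset K}\sho_S(W^q(U))$. In such limits, $H^\infty(U)$ can be replaced with the space of $L^2$ holomorphic functions. By the claim and Dolbeault's lemma, these sheaves form a resolution of $\sho_{\XS}$, whence (1). For (2), take $K=\pi^{-1}(x)$ and apply the claim to the isomorphism $\sho_X\simeq R\pi_*\sho_{X'}$.
\end{proof}

\subsection{Holonomic complexes}\label{subsec:hol}
Set $\DXS=\sho_{\XS}\otimes_{\sho_X}\shd_X$. A complex is \emph{perfect} if it is locally quasi-isomorphic to a bounded complex of direct summands of finite free modules. A morphism defined on the stalk of a perfect complex extends to a neighbourhood, uniquely as a germ. In particular, perfect complexes with isomorphic stalks at a point are isomorphic near that point.

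For $f:X'\to X$ and $\varphi:S'\to S$, we denote by $\Dm f^*$ and $L\varphi^*$ the derived $\sho$-module pullbacks, with their natural relative $\shd$-module structures. The \emph{fibre} $Li_s^*\shm$ is the pullback to the reduced point $s$. Between $\shd$-modules, $\otimes$ is the derived tensor product over $\sho_{\XS}$. The dual $\bD$ of a perfect complex is defined as usual. We set $\pDR\shm=\omega_X\otimes^L_{\shd_X}\shm$, computed by the Spencer complex, and $\pSol=\pDR\circ\bD$. For perfect $\shn$,
\begin{equation}\label{eq:hom}
\Rhom_{\DXS}(\shn,\shm)\simeq\pDR(\bD\shn\otimes\shm)[-n].
\end{equation}

We write $\shm(*Y)$ for the localization along $Y\times S$. A complex is \emph{algebraically supported} on an analytic set $Z\subset X$ if $\shm[1/a]=0$ for every local section $a$ of the ideal of $Z$. If $i:Z\hookrightarrow X$ is a submanifold of codimension $c$, then $\Dm i_*$ and $\Dm i^*[-c]$ are inverse equivalences between complexes on $Z\times S$ and complexes algebraically supported on $Z$, and $\pDR\circ\,\Dm i_*=i_*\circ\pDR$. The usual proof of this equivalence of Kashiwara only uses the above description of $\sho_{Z\times S}$.

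\begin{definition}\label{def:hol}
A perfect complex is \emph{holonomic} if locally there exist a closed conic Lagrangian analytic set $\Lambda\subset T^*X$ and a resolution $\shp$ with the following properties. It is a bounded above filtered complex, its terms are finite sums of copies of $\DXS$ with shifted order filtrations, and $(\gr\shp)[1/\sigma]$ is acyclic for each homogeneous local section $\sigma$ of $\gr\shd_X$ vanishing on $\Lambda$.
\end{definition}

An example on $X=\C$ is the cokernel of an operator $a(x)\partial_x^m+\sum_{j<m}a_j(x,s)\partial_x^j$, with $a\neq0$ and arbitrary $a_j\in\sho_{\XS}$.

\begin{lemma}\label{lem:hol}
Holonomic complexes form a triangulated category, stable by base change. Over a complex space $T$, a perfect complex is holonomic if and only if the characteristic variety of its cohomology is locally contained in some $\Lambda\times T$.
\end{lemma}

\begin{proof}
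The stalks of $(\gr\shp)[1/\sigma]$ are contractible, whence stability by base change. A morphism between holonomic complexes locally factors through a bounded complex of projective modules. It is thus represented by a chain map $\shp\to\shp'$ with finitely many nonzero components. After a shift of filtration this map is filtered, and its cone satisfies the definition with $\Lambda\cup\Lambda'$.

Over $T$, the characteristic variety of the cohomology is contained in the support of the cohomology of $\gr\shp$. Conversely, represent the complex by a bounded complex of coherent modules. Choose good filtrations from left to right, each inducing the image filtration on the boundaries. The differentials are then strict, so the graded complex has cohomology supported on $\Lambda\times T$. Take a filtered free resolution near a compact Stein neighbourhood and apply the Nullstellensatz.
\end{proof}

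Let $D=\{x_1\cdots x_\ell=0\}$ in local coordinates, with $\ell\geq0$, and let $R_1,\dots,R_\ell$ be commuting $r\times r$ matrices with entries in $\sho_S$. The associated module \emph{of D-type} is
\[
\shl_R=\Bigl(\sho_{\XS}(*D)^r,\ d+\sum_iR_i\,dx_i/x_i\Bigr).
\]

\begin{definition}
A complex $\shm$ is \emph{stably holonomic} if $\shl_R\otimes\Dm f^*\shm$ is holonomic for each holomorphic map $f$ from a polydisc $X'$ to $X$, each open set $V\subset S$ and each module $\shl_R$ of D-type on $X'\times V$.
\end{definition}

Stably holonomic complexes are holonomic, and they form a triangulated category.

\subsection{Constructible complexes}\label{subsec:cons}
A complex $F$ of $\pOS$-modules belongs to $\rD^\perf_\cc(\pOS)$ if, near each point, there is a complex analytic stratification $(X_\alpha)$ such that $F|_{X_\alpha\times S}$ is locally isomorphic to the inverse image of a perfect complex on $S$. Base change is the derived extension of scalars. We recall that a bounded complex whose cohomology is locally constant on the fibres of $X_\alpha\times S\to S$ is locally an inverse image from $S$ \cite[Prop.\,2.7.8]{KS}.

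\begin{lemma}\label{lem:cons}
Let $F,F'\in\rD^\perf_\cc(\pOS)$.
\begin{enumerate}
\item The complex $\Rhom_{\pOS}(F,F')$ has perfect stalks and commutes with base change.
\item Locally, any morphism $F\to F'$ is isomorphic to the pullback of a morphism of $\rD^\perf_\cc(\pOT)$, for some complex space $T$ and some $\varphi:S\to T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work near $(x,s)$ and shrink $S$ freely. Triangulate a compact neighbourhood of $x$ compatibly with the strata, with $x$ as a vertex. For a simplex $\gamma$, let $U_\gamma$ be its open star, $x_\gamma$ its barycentre, and $Q_\gamma=\C_{U_\gamma}\boxtimes\sho_S$. If a bounded complex $G$ has constant cohomology on each $\gamma\times\{s'\}$, then
\begin{equation}\label{eq:star}
Rp_*(G|_{U_\gamma\times S})\simeq G|_{\{x_\gamma\}\times S}.
\end{equation}
This follows from the absolute case \cite[\S8.1]{KS} by exhausting $U_\gamma$ with compact homothetic sets and using proper base change.

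The complex $F$ is a finite iterated cone of shifts of the $\C_\gamma\boxtimes\sho_S$, hence of the $Q_\gamma$. Apply \eqref{eq:star} in small homothetic copies of the star of $x$. It shows that the stalk of $\Rhom(Q_\gamma,F')$ at $(x,s)$ is the stalk of $F'$ on the simplex spanned by $x$ and $\gamma$, or zero if there is no such simplex. This proves (1).

By \eqref{eq:star}, $Rp_*\Rhom(Q_\gamma,Q_{\gamma'})$ is $\sho_S$ or zero. Hence $F$ and $F'$ are bounded complexes of finite sums of the $Q_\gamma$, the morphism is a chain map, and all of this is given by finitely many matrices over $\sho_S$. Local constancy along the strata means that, whenever $\gamma$ is a face of $\gamma'$ in the same stratum, the finite free complex $F_{x_{\gamma'}}/F_{x_\gamma}$ is acyclic, and similarly for $F'$. Choose contracting homotopies for these complexes. Regard the entries of all the matrices as coordinates, and define $T$ by the polynomial equations for differentials, chain maps and contracting homotopies. The universal matrices on $T$ give (2).
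\end{proof}

\subsection{The de Rham functor and base change}

\begin{proposition}\label{prop:bc}
If $\shm$ is holonomic, then $\pDR\shm$ has perfect stalks, and $L\varphi^*\pDR\shm\to\pDR L\varphi^*\shm$ is an isomorphism for any $\varphi:S'\to S$.
\end{proposition}

\begin{proof}
We may assume that $S=\{s\}$ and $S'$ have one point, and work at $0\in\C^n$ with $n\geq1$. Let $\shp$ be as in Definition \ref{def:hol}. Then $\pDR\shm$ is represented by a complex with one copy of $\sho_{\XS}$ for each generator $e$ of $\shp$. If $w(e)$ is the filtered degree of $e$, the component $e\to e'$ of the differential is a differential operator of order at most $w(e)-w(e')$.

Let $\Gamma_\epsilon$ be the complex of sections of the fibre of this complex on the ball $B_\epsilon$. For small $\epsilon$, it computes the stalk of $\pDR Li_s^*\shm$ at $0$, by Kashiwara's constructibility theorem. Moreover, $(z,\bar z)\notin\Lambda$ for $0<|z|\leq\epsilon$ \cite[Prop.\,8.3.12]{KS}.

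\emph{Step 1: a Fredholm complex.} Let $H_k$ be the Hilbert space of holomorphic functions $\sum u_j$ on $B_1$, with $u_j$ homogeneous of degree $j$, such that $\sum(1+j)^{2k}\|u_j\|^2_{L^2(\partial B_1)}<\infty$. Let $N$ act by $1+j$ in degree $j$. Let $\mathrm{T}_a$ be the Toeplitz operator on the Hardy space $H_0$ with continuous symbol $a$. Recall that $\mathrm{T}_a\mathrm{T}_b-\mathrm{T}_{ab}$ is compact \cite{Co}. On monomials one checks that $\partial_i=\mathrm{T}_{\bar z_i}(N+n-2)$. Hence, if $P$ has order at most $m$ and coefficients holomorphic near $\overline B_1$, then $P:H_k\to H_{k-m}$ is bounded, and $N^{k-m}PN^{-k}$ differs from $\mathrm{T}_{\sigma_m(P)(z,\bar z)}$ by a compact operator.

Identify $B_\epsilon$ with $B_1$ by dilation, and let $C_\epsilon\subset\Gamma_\epsilon$ be the subcomplex whose component $e$ is $H_{w(e)}$. Its differential $d_\epsilon$ is norm continuous in $\epsilon$. Its symbol is an exact complex of vector bundles on the sphere, because $(z,\bar z)\notin\Lambda$. The Toeplitz operators $\kappa$ attached to a continuous contraction of the symbol satisfy $d_\epsilon\kappa+\kappa d_\epsilon=1+\text{compact}$. So $C_\epsilon$ has closed ranges and finite dimensional cohomology.

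\emph{Step 2: comparison with the stalk.} For each $i$, the function $\epsilon\mapsto\dim H^i(C_\epsilon)$ is upper semicontinuous. It is therefore locally constant on a dense open set, on which the harmonic projector is norm continuous. Call $\epsilon$ \emph{good} if it lies in all these open sets. Good radii are dense, by Baire's theorem.

The restriction $C_\epsilon\to C_{\lambda\epsilon}$ reads $u(z)\mapsto u(\lambda z)$, and tends strongly to the identity as $\lambda\nearrow1$. If $\epsilon$ is good, it thus induces an isomorphism on $H^i$ for $\lambda$ close to $1$. In the sequence
\[
H^i(C_\epsilon)\to H^i(\Gamma_\epsilon)\to H^i(C_{\lambda\epsilon})\to H^i(\Gamma_{\lambda\epsilon}),
\]
both composites of two consecutive arrows are isomorphisms, hence so are all the arrows. Therefore $C_\epsilon\to\Gamma_\epsilon$ is a quasi-isomorphism for good $\epsilon$.

\emph{Step 3: perturbation.} By Lemma \ref{lem:dolb}(1), the differential of $\pDR\shm$ is given by sections $d^i$ of $\sho_S(\mathrm{Hom}(C^i_\epsilon,C^{i+1}_\epsilon))$ with values $d^i_\epsilon$. It makes $\sho_S(C_\epsilon)$ a complex, and $(\pDR\shm)_0=\varinjlim_\epsilon\sho_S(C_\epsilon)$. Write $C_\epsilon^i=H^i\oplus B^i\oplus K^i$, where $H^i$ is the harmonic space, $B^i$ the space of boundaries and $K^i=(\ker d^i_\epsilon)^\perp$. The component $K^i\to B^{i+1}$ of $d^i$ has an invertible value, so it is invertible. Hence $\sho_S(K)\oplus d\sho_S(K)$ is an acyclic subcomplex of $\sho_S(C_\epsilon)$. The quotient is a bounded above complex with finite free terms $\sho_S\otimes_\C H^i$, and its formation commutes with base change.

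By Step 2 and Nakayama's lemma, the restriction maps between the $\sho_S(C_\epsilon)$ for good radii are quasi-isomorphisms. The above quotient therefore represents $(\pDR\shm)_0$, over $S$ as well as over $S'$. It is perfect because its fibre has bounded cohomology.
\end{proof}

\section{Complex parameter spaces and induced complexes}\label{S2}

We will use the following consequence of descent for derived $\infty$-categories of sheaves of modules (cf.\ \cite[\S2.1]{Lu}). Consider full subcategories on both sides which are defined by local conditions. If $\pDR$ induces isomorphisms on the complexes $\Rhom$ and is locally essentially surjective, then it is an equivalence.

\subsection{Proof of Theorem \ref{th:space}}\label{subsec:space}
The objects of $\rD^\rb_\rhol(\DXT)$ are the bounded complexes whose cohomology modules are coherent, have characteristic variety locally in some $\Lambda\times T$, and have derived fibres with regular holonomic cohomology. The objects of $\rD^\rb_\cc(\pOT)$ are the bounded complexes whose cohomology sheaves are, along the strata, locally inverse images of coherent $\sho_T$-modules. Our input is the following.

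\begin{theorem}[{\cite[Th.\,1, Th.\,2, \S3]{FMFS2}, \cite[Th.\,4.1]{FMF}}]\label{th:known}
Assume that $T$ is a manifold. A bounded complex with holonomic cohomology is in $\rD^\rb_\rhol(\DXT)$ if and only if its fibres are regular. This category is stable by duality and by $\Dm f^*$. The functor $\pDR=\pSol\circ\bD$ is an equivalence onto $\rD^\rb_\cc(\pOT)$, exact for the standard and the perverse $t$-structures.
\end{theorem}

The inclusions $\rD^{\leq-n}\subset{}^\mathrm{p}\rD^{\leq0}$ and $\rD^{\geq0}\subset{}^\mathrm{p}\rD^{\geq0}$ then give
\begin{equation}\label{eq:amp}
\pDR\shm\in\rD^{[a,b]}\ \Longrightarrow\ \shm\in\rD^{[a,b+n]}.
\end{equation}

For general $T$, we choose locally a closed embedding $\iota:T\hookrightarrow\Omega$ in a manifold. The functors $\iota_*$ and $L\iota^*$ preserve boundedness and commute with $\pDR$. Let $\shm$ be a bounded complex over $T$ with holonomic cohomology. We have
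\[
Li_t^*\iota_*\shm=Q\otimes^L_{\sho_{T,t}}\shm,\qquad Q=\C\otimes^L_{\sho_{\Omega,t}}\sho_{T,t}.
\]
The modules $H^j(Q)$ are finite sums of copies of $\C$, they vanish for $j>0$, and $H^0(Q)=\C$. So $Li_t^*\iota_*\shm$ is regular if $Li_t^*\shm$ has regular cohomology. The converse follows by considering the highest degree in which $Li_t^*\shm$ would be irregular. Hence $\shm$ is regular if and only if $\iota_*\shm$ is, and also if and only if its fibres are. It follows that $L\iota^*$ preserves regularity, that $\pDR\shm$ is constructible for regular $\shm$, and that \eqref{eq:amp} holds over $T$.

Fix $\shn\in\rD^\rb_\rhol(\DXT)$ and let $c(\shm)$ be the cone of
\begin{equation}\label{eq:comp}
\Rhom(\shm,\shn)\longrightarrow\Rhom(\pDR\shm,\pDR\shn).
\end{equation}
By adjunction and Theorem \ref{th:known}, $c(L\iota^*\iota_*\shm)=0$. If $\shm\in\rD^{\leq b}$, the cone $\shm_1$ of $L\iota^*\iota_*\shm\to\shm$ lies in $\rD^{\leq b-1}$, and $c(\shm)\simeq c(\shm_1)$. On the other hand, $c(\shm)\in\rD^{\geq-b-C}$, where $C$ depends only on $\shn$. Iterating, we get $c(\shm)=0$.

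Let now $F\in\rD^{[a,b]}_\cc(\pOT)$. Set $F_0=F$, and let $F_{k+1}$ be the cone of $L\iota^*\iota_*F_k\to F_k$, so that $F_k\in\rD^{\leq b-k}$. By Theorem \ref{th:known} and full faithfulness, we locally have triangles
\begin{equation}\label{eq:tower}
\pDR\shm_k\longrightarrow F\longrightarrow F_k\xrightarrow{+1},
\end{equation}
where $\shm_k$ is a finite iterated cone of pullbacks of regular holonomic complexes over $\Omega$. Write $\iota_*F=\pDR\shm'$ and $\iota_*F_k=\pDR\shm'_k$. By \eqref{eq:amp}, $\shm'\in\rD^{\geq a}$ and $\shm_k'\in\rD^{\leq b-k+n}$. So $\tau^{\geq a}\iota_*\shm_k\simeq\shm'$ for large $k$. Since $\pDR\tau^{<a}\shm_k\in\rD^{<a}$, the first arrow of \eqref{eq:tower} factors uniquely through $\pDR\tau^{\geq a}\shm_k$. The resulting morphism is an isomorphism, as one sees after applying $\iota_*$. We conclude by descent, the glued complex being bounded by \eqref{eq:amp}.\qed

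\subsection{Perfect complexes over a complex space}

\begin{lemma}\label{lem:perf}
For $\shm\in\rD^\rb_\rhol(\DXT)$, the following are equivalent:
\begin{enumerate}
\item $\shm$ is perfect;
\item $\shm$ has locally finite Tor-dimension over $\sho_T$;
\item $\pDR\shm\in\rD^\perf_\cc(\pOT)$.
\end{enumerate}
The complexes with these properties are stable by $\Dm f^*$, $\bD$, $\otimes$ and base change between complex spaces. They include the modules of D-type.
\end{lemma}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. Assume that $F=\pDR\shm$ is as in (3). Locally, $F$ is a finite iterated cone of the sheaves $Q_\gamma$ of Lemma \ref{lem:cons}, so $\Rhom(F,\cdot)$ has finite cohomological amplitude. The arrow $F\to F_k$ in \eqref{eq:tower} is then locally zero for large $k$, and $\shm$ is a direct summand of $\shm_k$. The latter is perfect, because coherent complexes over the manifold $\Omega$ are perfect. This gives (1).

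The functor $\Dm f^*$ commutes with $\iota_*$ and preserves (2), so Theorem \ref{th:known} applies to it. Duality, external product and base change preserve perfectness, the condition on characteristic varieties, and regularity of the fibres. The tensor product is the pullback of the external product to the diagonal.

Finally, $\shl_R$ is flat over $\sho_T$ and has regular fibres. It is locally generated by $(x_1\cdots x_\ell)^{-k}\sho^r$, where $k$ is such that the $R_i-m$ are invertible for all integers $m\geq k$. This lattice is stable by the logarithmic vector fields, so $\shl_R$ is coherent and holonomic.
\end{proof}

\subsection{Induced complexes}
A complex of $\DXS$-modules is \emph{induced} if it is locally isomorphic to $L\varphi^*\shm_T$, where $\varphi:S\to T$ is a morphism to a complex space and $\shm_T$ is perfect and regular holonomic. A perfect complex is induced near $(x,s)$ as soon as its pullback to $S_s$ is induced near $x$.

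\begin{proposition}\label{prop:ind}
Induced complexes form a triangulated subcategory of $\rD^\perf_\rhol(\DXS)$, stable by $\Dm f^*$, $\bD$, $\otimes$ and localization. For induced complexes, \eqref{eq:comp} is an isomorphism, and $\pDR$ is an equivalence from this subcategory to $\rD^\perf_\cc(\pOS)$.
\end{proposition}

\begin{proof}
Two induced complexes locally come from the same complex space, namely a product. The module $\sho_{\XS}(*Y)$ comes from a point, and $\shl_R$ comes from the space of commuting matrices. So Lemma \ref{lem:perf} gives the stability properties, and shows that induced complexes are stably holonomic. Their de Rham complexes are in $\rD^\perf_\cc(\pOS)$, by Proposition \ref{prop:bc}.

Both sides of \eqref{eq:comp} commute with base change, by \eqref{eq:hom}, Proposition \ref{prop:bc} and Lemma \ref{lem:cons}(1). Hence \eqref{eq:comp} is an isomorphism, as it is over $T$. By Lemma \ref{lem:cons}(2), Theorem \ref{th:space} and Lemma \ref{lem:perf}, each object and each morphism of $\rD^\perf_\cc(\pOS)$ is locally the image by $\pDR$ of one which comes from a complex space. So cones of morphisms of induced complexes are induced, and descent gives the equivalence.
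\end{proof}

\begin{lemma}\label{lem:loc}
Assume that $S$ has one point. Let $Y$ be a hypersurface and $j:X\setminus Y\hookrightarrow X$ the inclusion. Let $\shn,\shn_0$ be induced, and let $\she=\she(*Y)$ be such that $j^{-1}\she\simeq j^{-1}\shn_0$. If $\bD\shn\otimes\she$ is holonomic with regular fibre, then
\[
\Rhom(\shn,\she)\isom Rj_*j^{-1}\Rhom(\shn,\she).
\]
In particular, $j^{-1}\pDR$ is fully faithful on induced complexes localized along $Y$.
\end{lemma}

\begin{proof}
The right-hand side is isomorphic to $\Rhom(j_!j^{-1}\pDR\shn,\pDR\shn_0)$. So both sides have perfect stalks and commute with taking the fibre, by Proposition \ref{prop:bc} and Lemma \ref{lem:cons}. On the fibre, the assertion is the comparison theorem for the localized regular holonomic complex $Li_s^*(\bD\shn\otimes\she)$ \cite{Ka3,Me}. We conclude by Nakayama's lemma.
\end{proof}

\section{The correspondence over a parameter space}\label{S3}

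It remains to prove that the complexes occurring in Theorems \ref{th:main} and \ref{th:fibres}(2) are induced near a given point $(x,s)$. Until the end of Section \ref{subsec:endmain}, we replace $S$ with $S_s$, we set $A=\sho_{S,s}$, and we shrink $X$ around $x$ freely.

\subsection{Finiteness on the generic part of the support}\label{subsec:finite}
Let $\shm$ be holonomic, with $\shp$ and $\Lambda$ as in Definition \ref{def:hol}. Assume that it is algebraically supported on an analytic germ $Z$ of dimension $d$. This always holds for $Z=X$. Choose a stratification compatible with $Z$ whose conormal bundles cover $\Lambda$. We can then find $Y=\{h=0\}$ such that $\dim(Z\cap Y)<d$, the set $Z\setminus Y$ is smooth of pure dimension $d$, and
\begin{equation}\label{eq:conormal}
\Lambda|_{Z\setminus Y}\subset T^*_{Z\setminus Y}X.
\end{equation}
If $d=0$, we take $h=1$. By Hironaka's theorem, there is a proper modification $\pi:X'\to X$, which is an isomorphism over $X\setminus Y$, such that the closure $Z'$ of $\pi^{-1}(Z\setminus Y)$ is smooth and $D=Z'\cap\pi^{-1}Y$ is a normal crossing divisor in $Z'$. Let $i:Z'\hookrightarrow X'$ be the inclusion, and set
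\[
g=\pi\circ i,\qquad\she=(\Dm g^*\shm)(*D)[d-n].
\]
Off $D$, the fibre of $\she$ has $\sho$-coherent cohomology, by \eqref{eq:conormal}. We have
\begin{equation}\label{eq:descent}
\Dm\pi^*(\shm(*Y))\simeq\Dm i_*\she,\qquad\shm(*Y)\isom R\pi_*\Dm\pi^*(\shm(*Y)).
\end{equation}
The first isomorphism is Kashiwara's equivalence. For the second one, note that $\Dm\pi^*$ acts on localized modules as the extension of scalars along the ring morphism $\pi^{-1}\DXS(*Y)\to\shd_{X'\times S/S}(*\pi^{-1}Y)$. Since $\shm$ is perfect, it is enough to treat $\shm=\DXS$. This case follows from Lemma \ref{lem:dolb}(2), as $R\pi_*$ commutes with filtered inductive limits.

A complex over a ring is \emph{pseudo-coherent} if it has a bounded above resolution by finite free modules. A bounded above complex $C$ is pseudo-coherent if and only if all the functors $\Ext^j(C,\cdot)$ commute with filtered inductive limits of modules. Indeed, under this condition the top cohomology of $C$ is finitely presented; one maps a finite free module onto it and continues with the cone.

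\begin{proposition}\label{prop:finite}
For $z\in Z'$, the stalk $\she_z$ is pseudo-coherent over the ring $K=\sho_{Z'\times S}(*D)_z$.
\end{proposition}

\begin{proof}
Choose coordinates $(y_a,z_j)$ on $X'$ with $Z'=\{y=0\}$, and let $\eta_a,\zeta_j$ be the symbols of $\partial_{y_a},\partial_{z_j}$. Let $O_0$ be the ring obtained from $\sho_{X',z}[1/h\circ\pi]$ by inverting the elements of $1+(y)$, and set $O=O_0\otimes_{\sho_{X',z}}\sho_{X'\times S,z}$. Thus $O/(y)=K$. The elements of $1+(y)$ act invertibly on $\Dm i_*\she$. Hence $(\Dm i_*\she)_z$ is represented by the filtered free complex $P$ over $O\langle\partial_y,\partial_z\rangle$ obtained from $\shp$ by extension of scalars.

Let $J\subset O_0[\eta,\zeta]$ be the homogeneous ideal generated by the equations of $\Lambda$. Then $\gr P$ becomes acyclic after inverting any element of $J$. By \eqref{eq:conormal} and the Nullstellensatz, a power of each $\zeta_j$ lies in $J+(y)$. As $(y)$ is contained in the Jacobson radical of $O_0$, the graded ring $O_0[\eta,\zeta]/(J,\eta)$ vanishes in large degrees. So $O_0[\eta,\zeta]/J$ is finite over $O_0[\eta]$, and $J$ contains monic polynomials $q_j\in O_0[\eta][\zeta_j]$.

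\emph{The complex $\gr P$ is pseudo-coherent over $O[\eta]$.} We eliminate the $\zeta_j$ one at a time. Let $C$ be a bounded above complex of finite free modules over a polynomial ring $B[\zeta]$ in one variable, such that $C[1/q]$ is acyclic for a monic polynomial $q$. Clear denominators in a contraction of $C[1/q]$. For any $k$, we find that some power $q^N$ is homotopic to a chain map which vanishes in degrees $\geq-k$. So, for $j<k-1$, the functor $\Ext_B^j(C,\cdot)$ is a direct summand of $\Ext_B^j(C/q^NC,\cdot)$. Since $C/q^NC$ consists of finite free $B$-modules, $C$ is pseudo-coherent over $B$.

\emph{The complex $P$ is pseudo-coherent over $\shb=O\langle\partial_y\rangle$.} Let $m$ be the highest degree in which $\gr P$ has cohomology. The filtration of each term is bounded below, so $H^{m+1}(F_kP)=0$ for all $k$. Hence finitely many homogeneous generators of $H^m(\gr P)$ over $O[\eta]$ lift to cycles of $P$. They define a filtered map from a finite free $\shb$-module, whose cone has the same properties with a smaller $m$. Iterating gives a resolution of $P$.

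Finally, the functor $Q\mapsto Q[\partial_y]$ from $K$-modules to $\shb$-modules commutes with inductive limits. It is fully faithful on derived categories, since the Koszul complex of $y$ on $Q[\partial_y]$ computes $Q$. Thus $\Ext^j_K(\she_z,Q)=\Ext^j_\shb(P,Q[\partial_y])$ commutes with filtered inductive limits in $Q$.
\end{proof}

\begin{lemma}\label{lem:minors}
If $Li_s^*\she$ vanishes at $z$, then $\she_z=0$. If it is concentrated in degree zero at $z$, then $\she_z$ is a finite projective $K$-module placed in degree zero.
\end{lemma}

\begin{proof}
Let $\phi:(L,d)\to\she_z$ be a bounded above finite free resolution over $K$, and let $\partial$ be a coordinate vector field, acting on $L$ through the chosen bases. The map $\nabla_\partial\phi-\phi\partial$ is $K$-linear, and is a null-homotopy of $\phi\circ\partial(d)$. Hence $\partial(d)$ is itself null-homotopic: $\partial(d)=d\kappa-\kappa d$ for some matrices $\kappa$. It follows that the ideal $I_j\subset K$ of minors of size $\operatorname{rk}L^j$ of the matrix $d^{j-1}\oplus d^j$ is stable by $\partial$.

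If the fibre has no cohomology in degree $j$, then $I_j$ contains an element $u\in\sho_{Z'\times S,z}$ whose restriction to the fibre is nonzero. Some derivative of $u$ has a nonzero value at $z$, and is therefore a unit. So $I_j=K$, which means that $H^j(L\otimes_Kk(\mathfrak p))=0$ for every prime ideal $\mathfrak p$ of $K$. Both assertions follow by taking minimal resolutions over the rings $K_{\mathfrak p}$.
\end{proof}

\begin{proposition}\label{prop:nak}
Let $\shm$ be holonomic.
\begin{enumerate}
\item If $Li_s^*\shm=0$, then $\shm=0$.
\item If $Li_s^*\shm$ has $\sho_X$-coherent cohomology, then $\shm$ is locally isomorphic to $\sho_{\XS}\otimes_AG$, for a bounded complex $G$ of finite free $A$-modules.
\item If $\shm$ is induced and vanishes outside an analytic set, then it is algebraically supported on this set.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), Lemma \ref{lem:minors} and \eqref{eq:descent} give $\shm(*Y)=0$. So $\shm$ is algebraically supported on $Z\cap Y$, and we conclude by induction on $d$.

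For (2), let $G$ represent the stalk of $\Rhom(\sho_{\XS},\shm)$ at $x$, which is perfect by Proposition \ref{prop:bc}. By the same proposition, the resulting morphism $\sho_{\XS}\otimes_AG\to\shm$ is an isomorphism on the fibre near $x$. Apply (1) to its cone.

For (3), apply (1) to the induced complex $\shm[1/a]$, where $a$ vanishes on the given set.
\end{proof}

\subsection{Reduction to normal crossings}

\begin{lemma}\label{lem:reduction}
If $\she$ is induced, then $\shm(*Y)$ is induced.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:nak}(2), $\pDR\she$ is locally constant on $Z'\setminus D\simeq Z\setminus Y$. Its extension by zero from $Z\setminus Y$ to $X$ is constructible, hence equal to $\pDR\shn_0$ for an induced complex $\shn_0$. Set $\shn=\shn_0(*Y)$. It is algebraically supported on $Z$ by Proposition \ref{prop:nak}(3). The induced complexes $\Dm g^*\shn[d-n]$ and $\she$ are localized along $D$, and have the same de Rham complex off $D$. They are isomorphic by Lemma \ref{lem:loc}. Applying \eqref{eq:descent} to $\shn$ and to $\shm$, we get $\shn\simeq\shm(*Y)$.
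\end{proof}

\begin{lemma}\label{lem:thick}
Let $U$ be the complement of $D=\{z_1\cdots z_\ell=0\}$ in a polydisc. Any complex of $A$-modules on $U$ which is locally constant and perfect lies in the thick subcategory generated by the complexes $(\pDR\shl_R)|_U$.
\end{lemma}

\begin{proof}
As $U$ is aspherical, such a complex corresponds to a complex $G$ over $B=A[t_1^{\pm1},\dots,t_\ell^{\pm1}]$ which is perfect over $A$. It is also perfect over $B$, by the Koszul resolution of the diagonal. On a minimal free $A$-model of $G$, each $t_i$ is represented by a chain automorphism. By the Cayley-Hamilton theorem, the cohomology of $G$ is killed by $\chi_i(t_i)$, where $\chi_i$ is monic with invertible constant term. Replacing $\chi_i$ with a power, we may assume that $\chi_i(t_i)$ is zero on $G$ in $\rD^\rb(B)$.

Then $G$ is a direct summand of $G\otimes^L_BW$, with $W=B/(\chi_1(t_1),\dots,\chi_\ell(t_\ell))$. So $G$ lies in the thick subcategory generated by $W$. The module $W$ is finite free over $A$. Holomorphic functional calculus gives commuting matrices $R_i$ with $\exp(-2\pi\sqrt{-1}R_i)=t_i$ on $W$, and $W$ is then the monodromy of $\shl_R$.
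\end{proof}

\subsection{End of the proof of Theorem \ref{th:main}}\label{subsec:endmain}
Let $\shm$ be stably holonomic with regular fibre. We show that it is induced, by induction on the dimension $d$ of a set $Z$ on which it is algebraically supported. If $Z$ is empty there is nothing to prove.

We first prove that $\she$ is induced. We work on a polydisc in $Z'$ and denote by $U$ the complement of $D$. By assumption, $\she$ and all the $\shl_R\otimes\she$ are holonomic, and their fibres are regular. By Proposition \ref{prop:nak}(2), $\she|_U$ is induced and has a locally constant de Rham complex. Proposition \ref{prop:ind} then provides an induced complex $\shn=\shn(*D)$ and an isomorphism $u:\shn|_U\isom\she|_U$.

We have $\bD\shl_R\otimes\she\simeq\shl_{-{}^tR}\otimes\she$. So the conclusion of Lemma \ref{lem:loc} holds for the pairs $(\shl_R,\she)$. By Lemma \ref{lem:thick} and the last assertion of Lemma \ref{lem:loc}, $\shn$ lies in the thick subcategory generated by the $\shl_R$. The same conclusion therefore holds for $(\shn,\she)$, and $u$ extends to a morphism $\shn\to\she$. The cone of this morphism is holonomic. Its fibre is localized along $D$ and vanishes on $U$, so it is zero. By Proposition \ref{prop:nak}(1), $\shn\simeq\she$.

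By Lemma \ref{lem:reduction}, $\shm(*Y)$ is induced. The cone of $\shm\to\shm(*Y)$ is thus stably holonomic with regular fibre, and it is algebraically supported on $Z\cap Y$. It is induced by the induction hypothesis, and so is $\shm$.

For an arbitrary parameter space, we have thus shown that $\rD^\perf_\rhol(\DXS)$ is the category of induced complexes. Theorem \ref{th:main} now follows from Propositions \ref{prop:ind} and \ref{prop:bc}, since $\bD$ is an involution of this category which commutes with base change.\qed

\subsection{Proof of Theorem \ref{th:fibres}(1) and (2)}
In case (1), $\shm$ is locally an object of $\rD^\rb_\rhol(\DXS)$, by Lemma \ref{lem:hol} and Section \ref{subsec:space}. It is perfect, hence induced. For (2), we begin with meromorphic bundles.

\begin{proposition}\label{prop:poles}
Assume that $S$ is reduced, and let $D=\{z_1\cdots z_\ell=0\}$ in a polydisc $X$. Let $\she$ be a direct summand of a finite free $\sho_{\XS}(*D)$-module, equipped with an integrable relative connection. If its fibres over a dense subset of $S$ are regular, then $\she$ is locally of D-type.
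\end{proposition}

\begin{proof}
We work near $(0,s)$. Off $D$, the Spencer resolution shows that $\she$ is holonomic, so it is locally trivial by Proposition \ref{prop:nak}(2). Let $r$ be its rank. After shrinking $S$, its monodromy is given by commuting matrices over $\sho_S$. Taking logarithms, we obtain an isomorphism $\phi:\she\to\shl_R$ on $(X\setminus D)\times S$. We choose the logarithms so that the real parts of the eigenvalues of each $R_i$ lie in an open interval of length one.

Let $(e_a)$ and $(e_b^*)$ be finite sets of generators of $\she$ and of its dual. Write $z_i\nabla_{\partial_i}e_a$ in terms of the $e_a$. Let $\nu$ bound the orders of the poles of the resulting coefficients and of the functions $\langle e_b^*,e_a\rangle$. On a regular fibre $s'$, the map $\phi$ is a meromorphic isomorphism \cite{De}. We claim that the orders of the poles of the $\phi(e_a)$ are bounded independently of $s'$ near $s$.

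Set $t=z_1$ and $\theta=t\nabla_{\partial_t}$. Restrict to a disc $|t|\leq\rho$ on which the other coordinates $z'$ are fixed. We let $z'$ vary in a compact set with nonempty interior which avoids the other components of $D$. Consider the lattice $L=\sum_a\C\{t\}\phi(e_a)$ in $\C\{t\}[1/t]^r$. By the theorem of G\'erard and Levelt \cite{GL}, regularity implies that
\[
\widetilde L=L+\theta L+\dots+\theta^{r-1}L\subset t^{-(r-1)\nu}L
\]
is stable by $\theta$. The operator $\theta$ acts on $t^k\C^r$ by $k+R_1(s')$, and the spectra of these matrices are disjoint. So $\widetilde L$ contains the homogeneous components of its elements.

Suppose that some $\phi(e_a)$ has a pole of order $N>r\nu$. Then $\widetilde L$ contains $t^{-N}c$ for some nonzero $c\in\C^r$, and so $c\in t^{N-(r-1)\nu}L$. The vector $M(t)c:=(\langle e_b^*,\phi^{-1}c\rangle)_b$ therefore vanishes to order at least $N-r\nu$ at $t=0$. By the Schwarz lemma,
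\[
2^{N-r\nu}\,\|M(\rho/2)c\|\leq\max_{|t|=\rho}\|M(t)c\|.
\]
For $t\neq0$, the matrix $M(t)$ is injective and depends continuously on $(t,z',s')$. This bounds $N$ uniformly for $s'$ near $s$. The same argument applies to the other components of $D$, and the claim follows.

For large $N$, the section $v_a=(z_1\cdots z_\ell)^N\phi(e_a)$ thus extends holomorphically on each regular fibre. Its Cauchy integral over a fixed torus is a section of $\sho^r_{\XS}$ near $(0,s)$, by Lemma \ref{lem:dolb}(1). Off $D$, this section has the same values as $v_a$ on the regular fibres, hence on all fibres by continuity. Since $S$ is reduced, it extends $v_a$. So $\phi$ extends to a morphism $\she\to\shl_R$. The same argument for the dual of $\she$ extends $\phi^{-1}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:fibres}(2)]
We prove the following statement by induction on $d$. Let $\shm$ be holonomic near $(x,s)$ and algebraically supported in dimension $d$. Assume that $Li_s^*\shm$ is concentrated in degree zero, and that the fibres over a dense subset of $S$ are regular. Then $\shm$ is induced near $(x,s)$.

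We use the notation of Section \ref{subsec:finite}. The fibre $Li_s^*\she$ is concentrated in degree zero, because it is localized and has this property off $D$. By Lemma \ref{lem:minors}, the stalk of $\she$ at $(z,s)$ is a finite projective module with integrable connection. Extend it to such a module $\she'$ on a neighbourhood of $(z,s)$ in $Z'\times S$. The complexes $\Dm i_*\she'$ and $\Dm\pi^*(\shm(*Y))$ are perfect over $\shd_{X'\times S/S}(*\pi^{-1}Y)$, the first one by the Spencer and Koszul resolutions. They have the same stalk, so they agree near $(z,s)$. Hence $\she\simeq\she'$ there, and $\she$ is locally of D-type by Proposition \ref{prop:poles}. By Lemma \ref{lem:reduction}, $\shn:=\shm(*Y)$ is induced. This settles the case $d=0$.

For $d>0$, the cone of $\shm\to\shn$ need not be strict, so we replace it with vanishing cycles. We work over $S_s$. The complex $\shn_!=\bD((\bD\shn)(*Y))$ is induced. By \eqref{eq:hom}, $\Rhom(\shn_!,\mathscr C)=0$ whenever $\mathscr C$ is algebraically supported on $Y$. The natural morphism $\shn_!\to\shn$ therefore lifts to $\shn_!\to\shm$. Let $\shm''$ be the cone of this lifting.

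The complex of nearby cycles $\psi_h(\pDR\shn)$ has locally constant cohomology along a complex stratification of $Y$. Its stalks are the cohomology of compact triangulated Milnor fibres with coefficients in $\pDR\shn$ (cf.\ \cite[\S8.6]{KS} and \cite{Sc}). They are thus perfect and commute with base change. By Proposition \ref{prop:ind}, the canonical morphism $\pDR\shn\to\psi_h(\pDR\shn)$, where the target is extended by zero, comes from a morphism $\shn\to\Psi$ of induced complexes. By Proposition \ref{prop:nak}(3), both $\Psi$ and $\shm''$ are algebraically supported on $Z\cap Y$. The composite $\shm\to\shn\to\Psi$ therefore factors through $\shm''$. Define $\shm'$ by the triangle
\[
\shm'\longrightarrow\shm''\longrightarrow\Psi\xrightarrow{+1}.
\]

Let $F$ be the perverse sheaf $\pDR Li_s^*\shm$. The de Rham functor transforms the fibre of $\shm''\to\Psi$ at $s$ into the canonical morphism $F|_Y\to\psi_hF$. The cone of the latter, shifted by $[-1]$, is the perverse sheaf of vanishing cycles of $F$ \cite[\S10.3]{KS}. Hence $Li_s^*\shm'$ is concentrated in degree zero.

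All these perfect complexes and morphisms extend to a neighbourhood of $(x,s)$ in $\XS$. There, $\shm'$ is obtained from $\shm$ and from induced complexes by two cones. So it is holonomic, and its fibres are regular where those of $\shm$ are. It is algebraically supported on $Z\cap Y$, hence induced by the induction hypothesis. It follows that $\shm''$, and then $\shm$, are induced.
\end{proof}

\subsection{Proof of Theorem \ref{th:fibres}(3)}
Let $X=\C$ and $S=\R$, and set $e(s)=\exp(-1/s^2)$ with $e(0)=0$. Let $\shm$ be the cone of the multiplication by $e$ on
\[
\shn=\DXS/\DXS(x^2\partial_x+s).
\]
This complex is holonomic, with $\Lambda=\{x\xi=0\}$. Its fibres at $s\neq0$ vanish. Its fibre at $s=0$ is a sum of shifts of $\shd_X/\shd_Xx^2\partial_x$, which is regular.

Let $i:\{0\}\hookrightarrow X$ and $A=\sho_{S,0}$. Modulo $x\DXS$ we have
\[
\partial_x^k(x^2\partial_x+s)\equiv k(k-1)\partial_x^{k-1}+s\partial_x^k.
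\]
So the stalk of $H^0\Dm i^*\shn$ at $s=0$ is isomorphic to $A/sA\oplus A[1/s]/A$. It is killed by $e$, which is divisible by every power of $s$, and is therefore also the stalk of the top cohomology of $\Dm i^*\shm$. This module is not finitely generated. Hence $\Dm i^*\shm$ is not perfect, and $\shm$ is not stably holonomic.

By Theorem \ref{th:main}, $\pDR$ is already essentially surjective on $\rD^\perf_\rhol(\DXS)$. It cannot be an equivalence on a full subcategory which also contains $\shm$.\qed

\medskip
The same computation applies to the strict complex $\shn$ over the one-point space with ring $\C\{s\}$. Thus neither strictness nor reducedness can be removed from Theorem \ref{th:fibres}(2). We do not know whether, for complexes with regular fibres, holonomicity of all pullbacks already implies stable holonomicity.

\subsection{Proof of Corollary \ref{co:flat}}
We have $Li_s^*\pDR\shm\simeq\pDR Li_s^*\shm$ by Proposition \ref{prop:bc}. So a holonomic complex is strict if and only if its de Rham complex has perverse fibres. The first assertion then follows from Theorems \ref{th:main} and \ref{th:fibres}(2). The second one was proved in Section \ref{subsec:endmain}.\qed

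\end{document}
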